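\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\divisor}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Xbar}{\bar X}
\newcommand{\Ybar}{\bar Y}

\begin{document}

\title[Degeneration of the Faltings delta-invariant]{An elementary approach to the degeneration of the Faltings delta-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~de Jong's asymptotic formulas for the Faltings delta-invariant, the Arakelov metric and the Arakelov--Green's function in a semistable degeneration, including the continuity of the remainders. The proof rests on the inversion of a Gram matrix, an explicit approximate Green's function, and a Poincar\'e inequality.
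\end{abstract}

\maketitle

\section{Introduction}

The invariant $\delta_F$ of a compact Riemann surface is the term at infinity in the arithmetic Noether formula of G.~Faltings \cite{fa}. The corresponding term at a finite place counts the nodes of the reduction. One therefore expects the growth of $\delta_F$ in a degenerating family to be governed by the nodes of the limit curve, and Faltings asked for a description of this growth. J.~Jorgenson \cite{jo} and R.~Wentworth \cite{we} found it for a limit curve with one node. R.~de Jong \cite{dj} settled the general one-parameter case, in terms of S.~Zhang's potential theory \cite{zh} on the dual graph. Here we give an elementary proof of the four main theorems of \cite{dj}. The statements are de Jong's, and our contribution is the proof.

Let $\pi\colon\Xbar\to\DD$ be a nodal curve of genus $h>0$ over the unit disc, smooth over $\DD^*$, with fibers $X_t$ and relative dualizing sheaf $\omega$. The total space may be singular. Let $\Gamma$ be the polarized metrized dual graph of $X_0$. We denote its total length by $\delta$, its first Betti number by $b$, its admissible Green's function by $g_\mu$ and its epsilon-invariant by $\varepsilon$ (see Section~\ref{sec:graph}). The notation $f_1\sim f_2$ means that $f_1-f_2$ extends continuously across $t=0$.

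\begin{thm}\label{delta}
Suppose that $\pi$ is semistable. Let $\Omega(t)$ be the normalized period matrix of $X_t$ in a symplectic framing whose $A$-cycles are invariant under monodromy. Then
\[ \delta_F(X_t)\sim-(\delta+\varepsilon)\log|t|-6\log\det\Im\Omega(t), \]
and $\log\det\Im\Omega(t)\sim b\log(-\log|t|)$.
\end{thm}

The framings allowed here are those of \cite[Section~11]{dj}. The condition cannot be dropped, as one sees in genus one by exchanging the two cycles.

\begin{thm}\label{arak}
Let $P,Q$ be sections through the smooth locus of $\pi$, specializing to the vertices $x,y$ of $\Gamma$.

\textup{(a)} If $dz$ generates $\omega$ near $P(0)$, then $\log\|dz(P)\|_{\Ar}\sim-g_\mu(x,x)\log|t|$.

\textup{(b)} If $P(0)\ne Q(0)$, then $g_{\Ar}(P,Q)\sim g_\mu(x,y)\log|t|$.
\end{thm}

The other two theorems concern Deligne pairings. Let $Y$ be the complement of a normal crossings divisor $D$ in a complex manifold $\Ybar$. A $\mathbb Q$-line bundle $\bar L$ on $\Ybar$ that extends a hermitian line bundle $L$ on $Y$ is called its \emph{Lear extension} if the metric extends continuously to $\bar L$ outside the singular locus of $D$.

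\begin{thm}\label{exist}
Let $D$ be a normal crossings divisor on a smooth complex algebraic variety $\Ybar$. Let $\Xbar\to\Ybar$ be a nodal curve of positive genus, smooth outside $D$. Then $\pair{\omega_\Ar,\omega_\Ar}$ has a Lear extension over $\Ybar$. So do $\pair{\oo(P)_\Ar,\omega_\Ar}$ and $\pair{\oo(P)_\Ar,\oo(Q)_\Ar}$, for any sections $P,Q$.
\end{thm}

\begin{thm}\label{formulas}
For $\pi\colon\Xbar\to\DD$ as above, and $P,Q,x,y$ as in Theorem~\ref{arak}, the Lear extensions are
\begin{align*}
\overline{\pair{\omega_\Ar,\omega_\Ar}}&=\pair{\omega,\omega}-\varepsilon[0],\\
\overline{\pair{\oo(P)_\Ar,\omega_\Ar}}&=P^*\omega-g_\mu(x,x)[0],\\
\overline{\pair{\oo(P)_\Ar,\oo(Q)_\Ar}}&=\pair{\oo(P),\oo(Q)}+g_\mu(x,y)[0].
\end{align*}
\end{thm}

The proof in \cite{dj} goes through the Poincar\'e bundle on the jacobian. It uses Lear's extension theorem, the nilpotent orbit theorem for variations of mixed Hodge structure, earlier results on the N\'eron height pairing, and a computation of the height jump at each node. None of these is needed below.

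The closest work in spirit is that of Faltings \cite{fadeg} and of O.~Amini and N.~Nicolussi \cite{an2}. Both treat degenerations in several parameters, where different necks may pinch at different rates, a problem that we do not address. The remainders in \cite{fadeg} are, as far as we know, only shown to be bounded. In \cite{an2} a layered expansion of the Green's function is derived from a theory of Laplacians on hybrid curves and their moduli spaces. The idea of modelling the Green's function on a graph function along the necks is taken from these works, and a correction living on the components appears in \cite{an2}. The limit of the Arakelov volume form, which is the leading term of our Proposition~\ref{volume}, is known from \cite[Remark~16.4]{dj}, \cite{sh} and \cite{an1}. The plumbing description of holomorphic forms goes back to J.~Fay \cite{fay}. J.~Cao \cite{cao} has recently obtained a continuous remainder for the energy pairing of two fixed smooth forms on the total space, using asymptotics of small eigenvalues.

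Our argument runs as follows. Put $T=-\log|t|$. The surface $X_t$ consists of pieces of bounded shape joined by cylinders whose lengths are proportional to $T$. Inverting a Gram matrix gives the Arakelov volume form up to an error of size $1/T$. We then write down an approximate Green's function whose Laplacian is also correct up to an error of size $1/T$. The Green's operator has size $T$, so such an error still affects the constant term. The key point is the exact identity \eqref{key}, in which the Green's operator occurs only \emph{between two errors}. That term is $O(T\cdot T^{-2})$, and the other terms are explicit. (Identities with a quadratic error are a familiar device in the variational principles of Kohn and Kato in scattering theory.) This proves Theorem~\ref{arak}. Evaluating it along a canonical divisor gives the rest, and $\varepsilon$ appears directly from its definition.

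Sections~\ref{sec:arak} and~\ref{sec:graph} recall the definitions and the classical results that we use. Section~\ref{sec:necks} describes the geometry of the fibers and proves the Poincar\'e inequality. Section~\ref{sec:volume} treats the volume form and Section~\ref{sec:main} the Green's function. The four theorems are deduced in Sections~\ref{sec:lear} and~\ref{sec:final}.

\section{Arakelov--Green's function, Deligne pairing, delta-invariant}\label{sec:arak}

For holomorphic $1$-forms on a compact Riemann surface we abbreviate $\frac{i}{4\pi}\eta\wedge\bar\eta'$ to $\eta\bar\eta'$. Let $U$ be a space of such forms, with basis $(\eta_j)$ and Gram matrix $H_{jk}=\int\eta_j\bar\eta_k$. Its \emph{Bergman form}
\[ B(U)=\sum_{j,k}(H^{-1})_{kj}\,\eta_j\bar\eta_k \]
is independent of the basis, has mass $\dim U$, and is additive in orthogonal direct sums. On a connected surface of genus $h>0$, the Arakelov volume form is $\mu_\Ar=\frac1hB(H^0(\omega))$. The Hodge norm on $\det H^0(\omega)$ is given by $\|\eta_1\wedge\dots\wedge\eta_h\|_H^2=\det(2\pi H)$.

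We use the Laplacian $\Delta f=\frac1{\pi i}\partial\bar\partial f=-\frac1{2\pi}(f_{xx}+f_{yy})\,dx\,dy$, for which $\Delta(-\log|z|)=\delta_0$. The Arakelov--Green's function is symmetric and is defined by
\begin{equation}\label{defg}
-\Delta g_\Ar(P,\cdot)=\delta_P-\mu_\Ar,\qquad\int g_\Ar(P,\cdot)\,\mu_\Ar=0 .
\end{equation}
The metrics of $\oo(P)_\Ar$ and $\omega_\Ar$ are given by $\log\|1_P\|=g_\Ar(P,\cdot)$ and
\begin{equation}\label{defmetric}
\log\|dz(P)\|_\Ar=\lim_{Q\to P}\bigl(\log|z(Q)-z(P)|-g_\Ar(P,Q)\bigr).
\end{equation}
Arakelov \cite[Section~4]{ar} showed that $\omega_\Ar$ has curvature $(2h-2)\mu_\Ar$. Equivalently, every nonzero meromorphic $1$-form $\alpha$ satisfies
\begin{equation}\label{admissible}
\log\|\alpha\|_\Ar=g_\Ar(\divisor\alpha,\cdot)+\int\log\|\alpha\|_\Ar\,\mu_\Ar .
\end{equation}

In a smooth proper family of surfaces, if $\rho$ is a smooth family of $2$-forms with mass zero on each component of each fiber, then $\Delta f=\rho$ has a fiberwise solution that is smooth on the total space \cite[Chapter~7]{ko}. In particular the objects above vary smoothly in smooth families.

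For the Deligne pairing on a nodal curve see \cite[Section~6]{de} and \cite[Section~XIII.5]{acg}. We need the following properties. For a section $P$ through the smooth locus, the canonical isomorphism $\pair{\oo(P),L}\cong P^*L$ is an isometry when $L$ is $\omega_\Ar$ or $\oo(Q)_\Ar$. If $\alpha,\alpha'$ are meromorphic sections of $\omega$ whose divisors are disjoint combinations of such sections, then $\pair{\alpha,\alpha'}$ generates $\pair{\omega,\omega}$. On smooth fibers its norm is
\begin{equation}\label{deligne}
\log\|\pair{\alpha,\alpha'}\|=(\log\|\alpha'\|_\Ar)[\divisor\alpha]+(2h-2)\int\log\|\alpha\|_\Ar\,\mu_\Ar .
\end{equation}

Finally, for a semistable curve over $\DD$ that is smooth over $\DD^*$, there is Mumford's isomorphism
\begin{equation}\label{mumford}
\mathfrak m\colon(\det\pi_*\omega)^{\otimes12}\xrightarrow{\ \sim\ }\pair{\omega,\omega}\otimes\oo(\delta[0]);
\end{equation}
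see \cite[Theorem~5.10]{mu} and \cite[Th\'eor\`eme~2.1]{mb}. (Passing to the stable model, pointed if $h=1$, changes neither side.) As in \cite{dj}, we define the delta-invariant by the norm of $\mathfrak m$: for a generator $\sigma$ of $\det\pi_*\omega$,
\begin{equation}\label{defdelta}
\delta_F=\log\|\mathfrak m(\sigma^{\otimes12})\|-12\log\|\sigma\|_H .
\end{equation}
By \cite{mb} this is Faltings' invariant up to a constant depending only on $h$.

\section{Admissible Green's function and epsilon-invariant}\label{sec:graph}

Let $\Gamma$ be a connected metrized graph with edge lengths $\ell_e\in\mathbb Z_{>0}$ and first Betti number $b$. Suppose that each vertex $x$ carries an integer $q(x)\geq 0$, and that $h=b+\sum q(x)$ is positive. Let $K$ be the divisor with coefficients $K(x)=2q(x)-2+\operatorname{val}(x)$.

The midpoint of an edge divides it into two half-edges. On a half-edge $a$ we use as coordinate the distance $\xi$ from its vertex, and we write $F_a$ for the slope of a function $F$ at $\xi=0$. For $F$ continuous on $\Gamma$ and smooth on each closed edge, the Laplacian is
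\[ \Delta F=-F''\,d\xi-\sum_x\Bigl(\sum_{a\text{ at }x}F_a\Bigr)\delta_x . \]

Let $R_e\in[0,\infty]$ be the effective resistance between the ends of $e$ in $\Gamma\setminus e$, and let $m$ be the function with value $1/(\ell_e+R_e)$ on $e$. Zhang's admissible measure and Green's function are given by
\begin{equation}\label{zhang}
\mu=\frac1h\Bigl(\sum_xq(x)\delta_x+m\,d\xi\Bigr),\qquad
\Delta g_\mu(x,\cdot)=\delta_x-\mu,\qquad\int g_\mu(x,\cdot)\,\mu=0 .
\end{equation}
The function $g_\mu$ is symmetric. Its values at pairs of vertices are rational, since they are determined by a linear system with rational coefficients.

By \cite[Theorem~3.2 and Lemma~3.7]{zh}, the function $g_\mu(y,y)+g_\mu(K,y)$ is constant on $\Gamma$. Integrating against $\mu$ shows that the constant is $\int g_\mu(y,y)\,\mu(y)$. The epsilon-invariant, which is defined as $\varepsilon=\int g_\mu(y,y)\,(\delta_K+(2h-2)\mu)(y)$, therefore satisfies
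\begin{equation}\label{eps}
\varepsilon=\sum_xK(x)g_\mu(x,x)+(2h-2)\bigl(g_\mu(y,y)+g_\mu(K,y)\bigr)
\end{equation}
for every $y$. In particular it is rational.

Orient the edges, and give the cycle space $H_1(\Gamma,\mathbb R)$ the norm $\|c\|^2=\sum_e\ell_ec(e)^2$. Fix an orthonormal basis $c_1,\dots,c_b$. Then
\begin{equation}\label{foster}
\sum_jc_j(e)^2=\frac1{\ell_e+R_e}.
\end{equation}
Indeed, both sides vanish if $e$ is a bridge. Otherwise the left side is the maximum of $c(e)^2/\|c\|^2$ over nonzero cycles. A cycle with $c(e)=1$ consists of $e$ and a unit flow between its ends in $\Gamma\setminus e$, and the least energy of such a flow is $R_e$ by Thomson's principle.

\section{Nodal curves and their necks}\label{sec:necks}

In Sections~\ref{sec:necks}--\ref{sec:lear} the base is a polydisc $S$ centered at $0\in\mathbb C^n$, which we shrink whenever necessary. Let $t$ be the first coordinate, and put $D=\{t=0\}$, $S^*=S\setminus D$ and $T=-\log|t|$. Let $\pi\colon\Xbar\to S$ be a nodal curve of genus $h>0$, smooth over $S^*$, with fibers $X_s$. A quantity depending on $s\in S^*$ is said to \emph{converge} if it has a finite limit as $s\to0$. The symbols $O$ and $o$ refer to this limit and are uniform on the fibers.

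Near a node $e$ of $X_0$ the family has an equation $uv=f(s)$ \cite[Proposition~X.2.1]{acg}. As $f$ vanishes only on $D$, we can take $f=t^{\ell_e}$ with $\ell_e\geq1$. The dual graph $\Gamma$ has an edge of length $\ell_e$ for each node $e$, and a vertex $x$ for each component of $X_0$, with $q(x)$ the geometric genus. The degree of $\omega$ on the component $x$ is $K(x)$. All fibers over $D$ have the same graph.

Multiply $t$ by a large constant $N^2$, and $u,v$ by $N^{\ell_e}$. This changes $T$ by a constant, which affects none of the theorems. We may then assume that the charts at the nodes are given by $|u|,|v|<2$, that they are disjoint, and that they miss any finitely many given sections through the smooth locus.

We call $\{|u|,|v|<1\}$ the \emph{neck} at $e$. The complement of the necks is the \emph{thick part}. It is a smooth family over all of $S$ of compact surfaces with boundary, with one connected component $W_x$ for each vertex. Fill each boundary circle with a unit disc, using the coordinate $u$ or $v$. The result is a smooth proper holomorphic family $C\to S$ with components $C_x$ of genus $q(x)$. Over $D$ its fibers are the normalizations of the fibers of $\pi$.

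The discs correspond to the half-edges $a$. On each disc we call the coordinate $u=e^{-r+i\theta}$, the center $o_a$, and the other coordinate of the same node $v$. For $s\in S^*$, the surface $X_s$ minus the circles $|u|=|v|$ is the open subset $C_s^\circ$ of $C_s$ defined by $r<\ell_eT/2$ in each disc. Thus $2$-forms on $C_s$ restrict to measures on $X_s$. On a half-neck, that is, the part of a disc lying in $C_s^\circ$, we have
\begin{equation}\label{half}
|v|\le|u|,\qquad|v|\le|t|^{1/2}.
\end{equation}
We fix a $C^\infty$ trivialization of $C\to S$ that preserves the coordinate on each disc. It gives a meaning to pointwise convergence of functions on $C_s^\circ$.

Define $p\colon X_s\to\Gamma$ by collapsing $W_x$ to $x$ and putting $\xi=r/T$ on the half-necks. We regard functions on $\Gamma$ as functions on $X_s$ by means of $p$. Let $\vartheta$ be the measure that vanishes on the thick part and is given on the necks by
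\[ \vartheta=\frac{d\xi\,d\theta}{2\pi},\qquad\text{so that}\qquad p_*\vartheta=d\xi,\qquad T\vartheta=\frac{dr\,d\theta}{2\pi}=\frac{du}u\,\overline{\Bigl(\frac{du}u\Bigr)} . \]
Let $\lambda$ be a smooth family of area forms on the thick part, extended by $e^{-r}dr\,d\theta$ on the discs. The measure $\Lambda=\lambda+\vartheta$ on $X_s$ has bounded mass.

We call a family $\rho$ of complex measures on the $X_s$ \emph{tame} if $|\rho|=O(1)\Lambda$ and $\int F\rho$ converges for every continuous function $F$ on $\Gamma$. A linear combination of tame families with convergent coefficients is tame. The following families are tame:
\begin{enumerate}
\item[(i)] $o(1)\Lambda$;
\item[(ii)] $F\vartheta$, for a fixed piecewise continuous function $F$ on $\Gamma$;
\item[(iii)] $f\lambda$, where $f$ is uniformly bounded and converges pointwise.
\end{enumerate}
For (iii), use dominated convergence and the fact that a continuous $F$ tends pointwise to $F(x)$ on $C_x$, away from the centers of the discs.

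The next lemma is the only estimate for the Green's operator of $X_s$ that we need.

\begin{lem}\label{energy}
Let $\rho,\rho'$ be real measures of mass zero on $X_s$ with $|\rho|,|\rho'|\le\Lambda$, and let $\Delta f=\rho'$. Then $\int f\rho=O(T)$.
\end{lem}

\begin{proof}
As $\rho'$ has bounded density, $f$ is $C^1$. Put $\mathcal E=\frac1{2\pi}\int|\nabla f|^2=\int f\rho'$, and let $f_x$ be the mean of $f$ on $W_x$. The Poincar\'e and trace inequalities on $W_x$ are uniform in $s$. They show that the mean of $|f-f_x|$ is $O(\sqrt{\mathcal E})$, both on $W_x$ and on each of its boundary circles. For two circles $r=r_1$ and $r=r_2$ of the same neck, Cauchy--Schwarz gives
\[ \int|f(r_1,\theta)-f(r_2,\theta)|\,d\theta\le\iint|\partial_rf|\,dr\,d\theta=O(\sqrt{T\mathcal E}). \]
Since $\Gamma$ is connected, we can subtract a constant from $f$ so that the mean of $|f|$ is $O(\sqrt{T\mathcal E})$ on each $W_x$ and on each circle of each neck. The measure $\Lambda$ has bounded mass and is rotation invariant on the necks. Hence $\int|f|\Lambda=O(\sqrt{T\mathcal E})$. From $\mathcal E\le\int|f|\Lambda$ we get $\mathcal E=O(T)$, and then $|\int f\rho|\le\int|f|\Lambda=O(T)$.
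\end{proof}

\section{Asymptotics of the Arakelov volume form}\label{sec:volume}

Let $\kappa$ be the Bergman form of the space of all holomorphic $1$-forms on $C_s$. It is smooth on $C$, has mass $q(x)$ on the fibers of $C_x$, and is $O(e^{-2r})\,dr\,d\theta$ on the discs. Our model for $\mu_\Ar$ is the following lift of Zhang's measure to $X_s$:
\[ \nu=\frac1h(\kappa+m\vartheta). \]

\begin{prop}\label{volume}
The family $T(\mu_\Ar-\nu)$ is tame. Moreover, if $\sigma$ generates $\det\pi_*\omega$, then $\log\|\sigma\|_H^2-b\log T$ converges.
\end{prop}

\begin{proof}
Near a node, the Laurent decomposition of a section of $\pi_*\omega$ reads
\[ \bigl(c(s)+f_1(u,s)+f_2(v,s)\bigr)\frac{du}u,\qquad f_1(0,s)=f_2(0,s)=0 . \]
The functions $c,f_1,f_2$ are given by Cauchy integrals over $|u|=3/2$ and $|v|=3/2$, so they are holomorphic also along $D$. By Stokes' theorem on the $W_x$, the constant terms $c(s)$ at the various nodes form an element of $H_1(\Gamma,\mathbb C)$. At $s=0$ they are the residues, and every element of $H_1(\Gamma,\mathbb C)$ occurs in this way. Hence $\pi_*\omega$ has a frame
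\[ \alpha_1,\dots,\alpha_b,\ \eta_1,\dots,\eta_{h-b} \]
in which $\alpha_j$ has constant terms $c_j$ and $\eta_k$ has constant terms $0$, for all $s$. We may assume that $\sigma$ is the wedge product of this frame. Let $U$ be the span of the $\eta_k$ on $X_s$, so that $h\mu_\Ar=B(U)+B(U^\perp)$.

We first treat $B(U)$. Over $D$ the $\eta_k$ form a basis of the holomorphic forms on $C_s$. Extend this basis to a holomorphic frame $(\zeta_k)$ for the family $C\to S$. On the thick part $\eta_k-\zeta_k=O(|t|)$. On a half-neck, \eqref{half} gives
\begin{equation}\label{forms}
\alpha_j=\bigl(\pm c_j(e)+O(|u|)\bigr)\frac{du}u,\qquad
\eta_k,\,\zeta_k=O(|u|)\frac{du}u,\qquad
\eta_k-\zeta_k=O(|t|^{1/2})\frac{du}u,
\end{equation}
where the sign depends only on the half-neck. Therefore $\eta_j\bar\eta_k-\zeta_j\bar\zeta_k=O(|t|^{1/2})\lambda$ on $C_s^\circ$, while $\zeta_j\bar\zeta_k$ has mass $O(|t|)$ on $C_s\setminus C_s^\circ$. So the Gram matrices of $(\eta_k)$ on $X_s$ and of $(\zeta_k)$ on $C_s$ differ by $O(|t|^{1/2})$, and both tend to the same positive definite matrix. It follows that $B(U)=\kappa+O(|t|^{1/2})\lambda$. By (i), the family $T(B(U)-\kappa)$ is tame.

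Next we treat $B(U^\perp)$. By \eqref{forms} and (iii), the families
\[ \eta_j\bar\eta_k,\qquad\alpha_j\bar\eta_k,\qquad\gamma_{jk}=\alpha_j\bar\alpha_k-c_jc_k\,T\vartheta \]
are tame, and in particular their masses converge. So the orthogonal projection of $\alpha_j$ to $U$ is a combination of the $\eta_k$ with convergent coefficients. Subtract it from $\alpha_j$. This leaves $\sigma$ unchanged and keeps $\gamma_{jk}$ tame, and now the $\alpha_j$ are a basis of $U^\perp$.

Since the $c_j$ are orthonormal, the Gram matrix of the $\alpha_j$ is $TI+M$, where $M_{jk}=\int\gamma_{jk}$ converges. Its inverse is $T^{-1}I+T^{-2}M'$, where $M'=-M(I+M/T)^{-1}$ converges as well. Using \eqref{foster} we obtain
\begin{align*}
B(U^\perp)&=\sum_{j,k}\bigl(T^{-1}I+T^{-2}M'\bigr)_{kj}\,\bigl(c_jc_k\,T\vartheta+\gamma_{jk}\bigr)\\
&=m\vartheta+\frac1T\Bigl(\sum_j\gamma_{jj}+\sum_{j,k}M'_{kj}\bigl(c_jc_k\vartheta+T^{-1}\gamma_{jk}\bigr)\Bigr).
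\end{align*}
The expression in large brackets is tame, which proves the first assertion. For the second, $\|\sigma\|_H^2$ is a constant times the product of $\det(TI+M)$ and the Gram determinant of the $\eta_k$, and the latter has a positive limit.
\end{proof}

\section{Main auxiliary result}\label{sec:main}

Let $P\ne Q$ be sections through the smooth locus of $\pi$, specializing to $x$ and $y$. If $P(0)\neq Q(0)$, put $d(P,Q)=1$. Otherwise put $d(P,Q)=|z(P)-z(Q)|$, where $z$ is a fiber coordinate near $P(0)$.

\begin{thm}\label{main}
The function $g_\Ar(P,Q)-\log d(P,Q)-g_\mu(x,y)\log|t|$, defined where $P(s)\ne Q(s)$, converges.
\end{thm}

\begin{proof}
\emph{Step 1: an approximate Green's function.} Put $F=g_\mu(x,\cdot)$. By \eqref{zhang} we have $F''=m/h$ on the edges, and
\begin{equation}\label{balance}
\delta_x(\{w\})-\frac{q(w)}h+\sum_{a\text{ at }w}F_a=0
\end{equation}
at each vertex $w$. Let $\beta_a$ be the measure $d\theta/2\pi$ on the circle $r=0$ of the disc $a$. The function $TF$ on $X_s$ is constant on each $W_w$ and equals $TF(r/T)$ on the half-necks. Hence
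\begin{equation}\label{outer}
\Delta(TF)=-\frac mh\,\vartheta-\sum_aF_a\beta_a .
\end{equation}
On $C_s$ we solve
\begin{equation}\label{inner}
\Delta\phi=\delta_P-\frac\kappa h+\sum_aF_a\beta_a .
\end{equation}
This is possible because the right side has mass zero on each component, by \eqref{balance}. If we subtract from $\phi$ cut-off versions of $-\log|z-z(P)|$ near $P$ and of $-F_a\max(r,0)$ near the circles $r=0$, the right side becomes smooth on $C$. So we can choose $\phi$ to be the sum of these explicit terms and a smooth function on $C$. In particular $\phi$ is continuous on $C$ away from $P$, and smooth on the open discs.

Fix $\chi\colon\Gamma\to[0,1]$, smooth on the edges, equal to $1$ near the vertices and to $0$ near the midpoints of the edges. Then $\chi\phi$ is a well-defined function on $X_s$. Put
\[ \Phi_P=TF+\chi\phi,\qquad\rho_P=\Delta\Phi_P-\delta_P+\mu_\Ar . \]
The measure $\rho_P$ has mass zero. The circle measures in \eqref{outer} and \eqref{inner} cancel, and we find
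\[ \rho_P=(\mu_\Ar-\nu)+\frac{1-\chi}h\,\kappa-\Bigl(\frac{\chi''\phi}T+2\chi'\,\partial_r\phi\Bigr)\vartheta, \]
where primes denote derivatives in $\xi$. On the support of $1-\chi$ we have $|u|\le|t|^\gamma$ for some fixed $\gamma>0$. On this set $\kappa=O(T|t|^{2\gamma})\vartheta$ and $\partial_r\phi=O(|t|^\gamma)$, and $\phi$ tends uniformly on the half-neck $a$ to its value at $o_a\in C_0$. By Proposition~\ref{volume}, (i) and (ii), it follows that
\begin{equation}\label{tame}
T\rho_P\text{ is tame.}
\end{equation}
We construct $\Phi_Q$ and $\rho_Q$ in the same way.

\emph{Step 2: an exact identity.} Let $f_P$ be the solution of $\Delta f_P=\rho_P$ with $\int f_P\,\mu_\Ar=0$, and define $f_Q$ likewise. By \eqref{defg},
\[ -g_\Ar(P,\cdot)=\Phi_P-\int\Phi_P\,\mu_\Ar-f_P, \]
and similarly for $Q$. Green's formula, together with $\int\rho_P=0$, gives
\[ f_P(Q)=-\int g_\Ar(Q,\cdot)\,\rho_P=\int(\Phi_Q-f_Q)\,\rho_P . \]
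Therefore
\begin{equation}\label{key}
-g_\Ar(P,Q)=\Phi_P(Q)-\int\Phi_P\,\mu_\Ar-\int\Phi_Q\,\rho_P+\int f_Q\,\rho_P .
\end{equation}

\emph{Step 3: the limit of each term.} The first term on the right of \eqref{key} is $Tg_\mu(x,y)+\phi(Q)$, and $\phi(Q)+\log d(P,Q)$ converges. So it suffices to show that the three integrals converge.

By \eqref{tame}, the measures $|\rho_P|$ and $|\rho_Q|$ are $O(1/T)\Lambda$. Lemma~\ref{energy} shows that the last integral is $O(1/T)$.

As the only singularity of $\phi$ is logarithmic, $\int\chi|\phi|\,\Lambda$ is bounded. So for every tame $\rho$ the quantity
\[ \frac1T\int\Phi_P\,\rho=\int F\rho+O(1/T) \]
converges, and the same is true with $\Phi_Q$ in place of $\Phi_P$. By \eqref{tame} and Proposition~\ref{volume}, both $\int\Phi_Q\,\rho_P$ and $\int\Phi_P\,(\mu_\Ar-\nu)$ converge.

We are left with
\[ h\int\Phi_P\,\nu=\int\chi\phi\,(\kappa+m\vartheta)+T\int F\,(\kappa+m\vartheta). \]
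The first summand converges by dominated convergence. Here we use the coordinate $z-z(P)$ near $P$, and the coordinates $(\xi,\theta)$ for the measure $\vartheta$. From the second summand we subtract $T$ times
\[ \sum_wq(w)F(w)+\int_\Gamma Fm\,d\xi=h\int_\Gamma F\mu=0 . \]
Since $\kappa$ has mass $q(w)$ on the component $C_{w,s}$ of $C_s$, the result is
\[ \sum_w\Bigl(\int_{C_{w,s}\cap C_s^\circ}T\bigl(F-F(w)\bigr)\,\kappa-TF(w)\int_{C_{w,s}\setminus C_s^\circ}\kappa\Bigr). \]
The terms involving $C_{w,s}\setminus C_s^\circ$ are $O(T|t|)$. The function $T(F-F(w))$ vanishes on the thick part. On the half-neck $a$ it is $O(r)$ and tends pointwise to $F_ar$, while $\kappa=O(e^{-2r})\,dr\,d\theta$. Dominated convergence finishes the proof.
\end{proof}

\begin{cor}\label{metric}
Let $P$ be a section through the smooth locus that specializes to $x$. If $\alpha$ generates $\omega$ near $P(0)$, then $\log\|\alpha(P)\|_\Ar+g_\mu(x,x)\log|t|$ converges.
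\end{cor}

\begin{proof}
We may take $\alpha=dz$ for a fiber coordinate $z$. Pull the family back to the product of $S$ with a small disc with coordinate $w$, and define $Q$ by $z(Q)=z(P)+w$. By Theorem~\ref{main}, the function $g_\Ar(P,Q)-\log|w|-g_\mu(x,x)\log|t|$ has a limit as $(s,w)\to(0,0)$. Let $w\to0$ first and apply \eqref{defmetric}.
\end{proof}

\section{Proof of Theorems \ref{exist} and \ref{formulas}}\label{sec:lear}

We now write $f_1\sim f_2$ if $f_1-f_2$ extends continuously from $S^*$ to $S$. The functions in Theorem~\ref{main} and Corollary~\ref{metric} are continuous on $S^*$, the first after extension across the locus $P=Q$. Both results apply with any point of $D$ as origin, so these functions have a limit at every point of $D$. Hence
\begin{equation}\label{two}
g_\Ar(P,Q)-\log d(P,Q)\sim g_\mu(x,y)\log|t|,\qquad\log\|\alpha(P)\|_\Ar\sim-g_\mu(x,x)\log|t| .
\end{equation}

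\begin{prop}\label{omegasq}
A generator $\tau$ of $\pair{\omega,\omega}$ over $S$ satisfies $\log\|\tau\|\sim-\varepsilon\log|t|$.
\end{prop}

\begin{proof}
Take a sum of sections through the smooth locus that meets every component of $X_0$, and let $L$ be its line bundle. For large $k$, the bundles $L^k$ and $\omega\otimes L^k$ are very ample on $X_0$ and have no $H^1$ there. General sections of these two bundles on $X_0$ have simple zeros, which avoid the nodes, each other, and any given finite set. They extend to a neighborhood of $X_0$. Their quotient is a meromorphic section $\alpha$ of $\omega$ with divisor $\sum n_iP_i$, where the $P_i$ are disjoint sections through the smooth locus. If $P_i$ specializes to $x_i$, then $\sum n_ix_i=K$.

Construct $\alpha'$ in the same way, with divisor disjoint from the $P_i$. We may take $\tau=\pair{\alpha,\alpha'}$. By \eqref{two},
\[ (\log\|\alpha'\|_\Ar)[\divisor\alpha]\sim-\sum_xK(x)g_\mu(x,x)\log|t| . \]
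Choose one more section $Q$ through the smooth locus, disjoint from the $P_i$, and let it specialize to $y$. Evaluating \eqref{admissible} at $Q$ and using \eqref{two} gives
\[ \int\log\|\alpha\|_\Ar\,\mu_\Ar\sim-\bigl(g_\mu(y,y)+g_\mu(K,y)\bigr)\log|t| . \]
Insert these two formulas into \eqref{deligne} and compare with \eqref{eps}.
\end{proof}

Suppose that a line bundle $L$ on $S$ has a metric over $S^*$, and a generator $\tau$ with $\log\|\tau\|\sim k\log|t|$ for some $k\in\mathbb Q$. Then $L+kD$ is its Lear extension, because it is generated by $t^{-k}\tau$.

\begin{proof}[Proof of Theorem~\ref{formulas}]
The first formula is Proposition~\ref{omegasq}, and the second is the second half of \eqref{two}. If $P\neq Q$, then $Q^*\oo(P)$ has a generator with logarithmic norm $g_\Ar(P,Q)-\log d(P,Q)$, so the third formula is the first half of \eqref{two}. If $P=Q$, the third formula follows from the second, since $P^*\oo(P)_\Ar$ is isometric to the dual of $P^*\omega_\Ar$ by \eqref{defmetric}.
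\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
The first two bundles extend to $\Ybar$ as $\pair{\omega,\omega}$ and $P^*\omega$. For the third we may assume $P\ne Q$, by the remark just made. It then extends as $\oo(Z)$, where $Z$ is the closure of the divisor $Q^*P$ of $Y=\Ybar\setminus D$. We claim that near a smooth point of $D$, a generator $\tau$ of any of these extensions satisfies $\log\|\tau\|\sim k\log|t|$ for some $k\in\mathbb Q$.

For $\pair{\omega,\omega}$ this is Proposition~\ref{omegasq}. For the other two we first move the sections into the smooth locus. If $P$ passes through a node $uv=t^\ell$, then $u(P)$ is a unit times $t^j$, with $0<j<\ell$. Replace the node by its usual resolution, which is covered by the charts $u_iv_i=t$ with $u_i=u/t^i$ and $0\le i<\ell$. The new family is nodal and agrees with the old one over $S^*$. Its dualizing sheaf is the pullback of $\omega$, since $du_i/u_i=du/u$. As $u_j(P)$ is a unit, $P$ lifts to a section through the smooth locus. We treat $Q$ in the same way.

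The claim for $P^*\omega$ now follows from \eqref{two}. If $f$ is a local equation of $Z$, then $\oo(Z)$ has a generator with logarithmic norm $g_\Ar(P,Q)-\log|f|$. Moreover $d(P,Q)$ is the absolute value of $f$ times a unit times a power of $t$. So \eqref{two} proves the claim in this case too.

The number $k$ is locally constant on the smooth locus of $D$. It therefore takes a single value $k_i$ along each irreducible component $D_i$. Adding $\sum k_iD_i$ to the chosen extension gives the Lear extension.
\end{proof}

\section{Proofs of Theorems \ref{delta} and \ref{arak}}\label{sec:final}

Theorem~\ref{arak} is the case $n=1$ of \eqref{two}.

\begin{proof}[Proof of Theorem~\ref{delta}]
Let $\sigma$ be the wedge product of a frame of $\pi_*\omega$ near $0$. By \eqref{mumford} we have $\mathfrak m(\sigma^{\otimes12})=t^{-\delta}\tau$ for a generator $\tau$ of $\pair{\omega,\omega}$. Then \eqref{defdelta} and Proposition~\ref{omegasq} give
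\[ \delta_F(X_t)\sim-(\delta+\varepsilon)\log|t|-6\log\|\sigma\|_H^2, \]
and $\log\|\sigma\|_H^2\sim b\log T$ by Proposition~\ref{volume}.

It remains to check the classical fact that $\log\|\sigma\|_H^2\sim\log\det\Im\Omega$. Let $\Pi(t)$ be the matrix of $A$-periods of the frame. By the Riemann bilinear relations, $\|\sigma\|_H^2=|\det\Pi|^2\det\Im\Omega$. So it suffices to show that $\Pi$ extends holomorphically to $t=0$ and is invertible there.

Let $\gamma_e$ be the vanishing cycle of the neck $e$. By the Picard--Lefschetz formula, an invariant class $A$ satisfies $\sum_e\ell_e(A\cdot\gamma_e)\gamma_e=0$. Intersecting with $A$ shows that $A\cdot\gamma_e=0$ for all $e$. Hence the $A$-cycles can be represented in the thick part, and $\Pi$ extends holomorphically.

The rational span of the $A$-cycles is maximal isotropic. It therefore contains the $\gamma_e$, and it maps onto a maximal isotropic subspace of $H_1(C_0,\mathbb Q)$. A section of $\omega$ on $X_0$ with vanishing $A$-periods thus has no residues. It is then a holomorphic form on $C_0$ whose periods vanish on a maximal isotropic subspace, so it is zero by the bilinear relations. Hence $\Pi(0)$ is invertible.
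\end{proof}

\end{document}
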